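\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{asmp}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\fast}{\mathrm{fast}}
\newcommand{\slow}{\mathrm{slow}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sv}{\mathsf{v}}
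\newcommand{\x}{\mathrm{x}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Fast-slow reactions without detailed balance]{Fast-slow chemical reactions without detailed balance: the effective Hamilton--Jacobi equation for multistable and oscillating fast dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Large deviations of a chemical reaction network with fast and slow reactions are described by a singularly perturbed Hamilton--Jacobi equation. Gao and Stephan identified its limit on the slow manifold when the fast reactions are in detailed balance, the fast equilibrium is unique and the initial data are well prepared. We remove these three hypotheses and identify the limit at every point of a convex subanalytic state space. The fast dynamics may have several equilibria and limit cycles, with degenerate bifurcations. We only require that its recurrent orbits are closed, have bounded periods, and form no cycle of zero cost. The limiting action is an averaged slow action plus quasipotential costs for jumps between closed orbits, and the limiting equation is a quasi-variational inequality. We also show that there is no such theorem without hypotheses: on a convex domain, with zero initial data, the solutions can fail to converge.
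\end{abstract}

\maketitle

\section{Introduction}

Many biochemical networks contain a fast subnetwork that is kept out of equilibrium and acts as a switch or a clock. Such a subnetwork has several steady states or a limit cycle, and these appear and disappear as the slow variables move. A reduced model should give the cost of rare fluctuations in this situation, including those that flip the switch.

In the large-volume limit this cost is governed by the Hamiltonian $H_\eps=H_\slow+\eps^{-1}H_\fast$, where
\[
H_\bullet(x,p)=\sum_{r\in\mathcal R_\bullet}\Psi_r^+(x)\big(e^{\gamma_r\cdot p}-1\big)+\Psi_r^-(x)\big(e^{-\gamma_r\cdot p}-1\big),\qquad \bullet\in\{\slow,\fast\}.
\]
Here $\gamma_r$ are the reaction vectors and $\Psi^\pm_r$ the mass-action intensities. Let $\Omega$ be a bounded domain whose closure lies in the open orthant $\R^I_+$, and let $L_\eps$ be the Legendre transform of $H_\eps$. As in \cite{GS24}, we study the solution of the state-constrained Hamilton--Jacobi equation (HJE) $\partial_tu^\eps+H_\eps(x,\nabla u^\eps)=0$ given by
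\begin{equation}\label{eq:ueps}
u^\eps(x,t)=\inf\big\{u_0^\eps(\x(0))+\cL_\eps(\x):\ \x\in \mathrm{AC}([0,t];\overline\Omega),\ \x(t)=x\big\},\quad \cL_\eps(\x)=\int_0^tL_\eps(\x,\dot\x)\ud s.
\end{equation}

Gao and Stephan \cite{GS24} identified the limit of $u^\eps$ on the manifold of fast equilibria. They assume fast detailed balance (FDB), a unique fast equilibrium for each value of the slow variables (UFE), and initial data that are constant in the fast directions. These assumptions exclude switches and clocks. The limit away from the manifold is left open in \cite[Remark 6.2]{GS24}. In this paper we drop the three assumptions and determine the limit everywhere.

\textbf{Challenges and strategies:}
There are three difficulties. First, without detailed balance there is no entropy that pushes paths towards a slow manifold. We use invariant measures of the fast flow instead, together with the Freidlin--Wentzell quasipotential. Second, branches of equilibria and cycles may fold and cross, and a limiting path may run along the bifurcation set and jump infinitely often. We replace such a path by a piecewise Lipschitz one of almost the same cost, using the subanalytic structure of the set of closed orbits. Third, on a limit cycle the optimal slow velocity depends on the phase. This calls for an oscillating corrector, which has to respect the state constraint.

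\textbf{Main result:}
Paths of finite action stay in one stoichiometric class, so we fix a class that meets $\Omega$. Let $K$ be its intersection with $\overline\Omega$, and $K^\circ$ the relative interior of $K$. Let $Q$ be the projection onto the slow variables, $D$ the quasipotential of the fast reactions, and $\cA$ the set of \emph{closed orbits} (equilibria and periodic orbits) of the fast rate equation in $K$. For $a\in\cA$, let $\sH(a,\cdot)$ be the average of $H_\slow$ over $a$, and $\sL(a,\cdot)$ its Legendre transform. Precise definitions are in Sections \ref{sec2} and \ref{sec3}. The hypotheses are:
\begin{itemize}
\item[\textsf{(CO)}] every recurrent fast orbit contained in $K$ is closed, and the periods are bounded;
\item[\textsf{(NC)}] $D(a,a')+D(a',a)>0$ for all distinct $a,a'\in\cA$.
\end{itemize}

\begin{thm*}
Let $K$ be convex and subanalytic, for instance a polytope or a ball, and assume \textsf{(CO)} and \textsf{(NC)}. Let $u_0^\eps\to u_0\in C(K)$ uniformly on $K$, and put $U_0(a)=\min_{y\in K}\{u_0(y)+D(y,a)\}$.
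\begin{enumerate}[\rm(i)]
\item For every $x\in K$ and $t>0$,
\begin{equation}\label{eq:limit}
\lim_{\eps\to0}u^\eps(x,t)=u(x,t):=\min_{\bar a\in\cA}\big\{U(\bar a,t)+D(\bar a,x)\big\}\in(-\infty,+\infty],
\end{equation}
where
\begin{equation}\label{eq:U}
U(\bar a,t)=\min_{a(\cdot)}\Big\{U_0(a(0+))+\int_0^t\sL(a(s),\dot q(s))\ud s+\sum_{0<s\le t}D\big(a(s-),a(s+)\big)\Big\}.
\end{equation}
The minimum is over paths $a:[0,t]\to\cA$ that have one-sided limits everywhere and for which $q=Qa$ is absolutely continuous, with the convention $a(t+)=\bar a$.
\item The convergence is uniform on each compact subset of $K^\circ\times(0,\infty)$ on which $u$ is finite and continuous.
\item In the viscosity sense of Proposition \ref{prop:HJE}, $U$ solves
\begin{equation}\label{eq:QVI}
\max\big\{\partial_tU+\sH(a,\nabla_qU),\ U-\mathcal JU\big\}=0,\qquad U(\cdot,0+)=U_0,
\end{equation}
where $\mathcal JU(a,t)=\min_{a'\ne a}\{U(a',t)+D(a',a)\}$.
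\end{enumerate}
\end{thm*}

No stability, hyperbolicity or transversality is assumed. Both hypotheses hold automatically if the fast network is complex balanced, which is weaker than (FDB). They also hold automatically if the fast reaction vectors span a line, as in the bistable Schl\"ogl model; see Section \ref{sec6}.

One would like a theorem for all networks and all convex domains. This is false, and neither subanalyticity nor \textsf{(NC)} can be deleted.

\begin{thm}\label{thm:counter}
Let $u_0^\eps=0$.
\begin{enumerate}[\rm(a)]
\item There are a network and a convex domain, satisfying \textsf{(CO)} and \textsf{(NC)}, and a time $t>0$, such that $u^\eps(x,t)$ has no limit for all $x$ in a nonempty open set. For each value of the slow variable, $K$ contains exactly one fast equilibrium and no other recurrent point.
\item There are a network and a convex semialgebraic domain, in which all recurrent points are equilibria, such that \eqref{eq:limit} fails.
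\end{enumerate}
\end{thm}

Our results do not cover chaotic or quasi-periodic fast dynamics, unbounded periods, or domains that touch $\partial\R^I_+$. We do not know whether $u^\eps$ has some limit for every network when $K$ is convex and subanalytic.

Besides \cite{GS24}, the closest rigorous results for reaction networks that we know are \cite{MPS21}, for nonlinear networks in detailed balance, and \cite{PR23}, for linear networks. For diffusions, Grafke and Vanden-Eijnden \cite[Sections 2.4 and 3.1]{GV17} argued formally and numerically that optimal paths follow the slow manifold and jump between its branches. Formula \eqref{eq:U} is a rigorous version of this picture for reaction networks, extended to cycles. The quasipotential and the decomposition of a path into transitions between recurrent classes come from \cite{FW12}, and the use of invariant measures in singular perturbations from \cite{AV96}. Limit curves with one-sided limits and jump costs were obtained by Agostiniani and Rossi \cite{AR17} for gradient flows with isolated critical points. In the usual singular perturbation theory of HJEs, see \cite{NS15} and the references there, the fast variable can be steered at a cost $O(\eps)$ and drops out of the limit. Here steering has a cost of order one. Theorem \ref{thm:counter}(a) uses the mechanism of Whitney's example \cite{Whi35}, whose role in weak KAM theory is explained in \cite{FFR09}.

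The paper is organized as follows. Section \ref{sec2} gives the setup and the geometry of $\cA$. Section \ref{sec3} treats the effective Lagrangian and the jump cost. Section \ref{sec4} proves the $\Gamma$-convergence of $\cL_\eps$, and Section \ref{sec5} deduces the Main Theorem. Section \ref{sec6} contains applications, and Section \ref{sec7} the proof of Theorem \ref{thm:counter}.

\section{Setup and basic properties of the fast dynamics}\label{sec2}

\subsection{Fast-slow reaction systems}
Each reaction $r$ is a pair $\gamma_r^+\rightleftharpoons\gamma_r^-$ of nonnegative integer vectors, with $\gamma_r=\gamma_r^--\gamma_r^+$ and $\Psi_r^\pm(x)=k_r^\pm x^{\gamma_r^\pm}$. As in \cite{GS24}, both rate constants $k_r^\pm$ are positive. Let $\Gamma$, $\Gamma_\fast$ and $\Gamma_\slow$ be the spans of all, the fast and the slow reaction vectors. Let $Q$ be the orthogonal projection of $\R^I$ onto $\Sigma=\Gamma\cap\Gamma_\fast^\perp$, so that $Q\Gamma_\slow=\Sigma$. We have $K=\overline\Omega\cap(x^\circ+\Gamma)$ for some $x^\circ\in\Omega$. The sets $K_q=\{x\in K:Qx=q\}$ are the \emph{fibers}. The fast rate equation is
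\[
\dot x=b(x):=\sum_{r\in\mathcal R_\fast}\big(\Psi^+_r(x)-\Psi_r^-(x)\big)\gamma_r .
\]
Its local flow $\varphi$ preserves $Q$. The letters $c,C$ denote positive constants independent of $\eps$.

Let $L_\fast$ and $L_\slow$ be the Legendre transforms of $H_\fast$ and $H_\slow$, and put $\Phi(r)=r\log(1+r)$. The function $\Phi$ is convex, with $\Phi(r)\le r^2$ and $\Phi(2r)\le4\Phi(r)$. On $K$ the intensities are bounded above and away from zero. So for $p\in\Gamma_\fast$, the quantity $H_\fast(x,p)-b(x)\cdot p$ lies between $c(\cosh(c|p|)-1)$ and $C(\cosh(C|p|)-1)$. By duality,
\begin{equation}\label{eq:growth}
c\,\Phi(|w-b(x)|)\le L_\fast(x,w)\le C\,\Phi(|w-b(x)|)\qquad(x\in K,\ w\in\Gamma_\fast),
\end{equation}
and $L_\fast=\infty$ for $w\notin\Gamma_\fast$. The same holds for $L_\slow$, with the slow drift in place of $b$. Moreover,
\begin{equation}\label{eq:split}
L_\eps(x,z)=\min_{v+w=z}\big\{L_\slow(x,v)+\eps^{-1}L_\fast(x,\eps w)\big\}.
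\end{equation}
When the minimum is finite, the minimizer $(v,w)$ is unique and depends measurably on $(x,z)$. For $\sv\in\Sigma$ put
\[
\ell(x,\sv)=\min_{Qv=\sv}L_\slow(x,v)=\max_{p\in\Sigma}\{p\cdot\sv-H_\slow(x,p)\}.
\]
This function is continuous. Taking the minimizer for $\ell(x,Qz)$ as $v$ in \eqref{eq:split} gives
\begin{equation}\label{eq:upper}
L_\eps(x,z)\le\ell(x,Qz)+C_M\eps\qquad\text{if }z\in\Gamma\text{ and }|z-\eps^{-1}b(x)|\le M .
\end{equation}

\subsection{The quasipotential and the assumptions}
A \emph{fast path} is an absolutely continuous $z:[0,N]\to K$, $N\ge0$, whose \emph{fast action} $\int_0^NL_\fast(z,\dot z)$ is finite. By \eqref{eq:split},
\begin{equation}\label{eq:fastpath}
\cL_\eps\big(z(\cdot/\eps)\big)\le\int_0^NL_\fast(z,\dot z)\ud\sigma+C\eps N.
\end{equation}
The quasipotential $D(x,y)$ is the infimum of the fast actions of all fast paths from $x$ to $y$. It satisfies the triangle inequality, and it is infinite if $Qx\ne Qy$. If $K$ is convex, a segment run at unit speed gives
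\begin{equation}\label{eq:Dlip}
D(x,y)\le C|x-y|\qquad\text{if }Qx=Qy.
\end{equation}
Since $D$ vanishes between points of one closed orbit, we may use closed orbits as arguments of $D$ and $Q$. An orbit is \emph{recurrent} if it is contained in its own $\omega$-limit set.

\begin{asmp}
Until the end of Section \ref{sec5}, $K$ is convex and subanalytic, and \textsf{(CO)} and \textsf{(NC)} hold. We fix $\tau_*>0$ larger than all minimal periods.
\end{asmp}

\subsection{The set of closed orbits}
We use the following standard facts; see \cite{BM88,DM96} for (S1) and \cite{Kur92,KO97} for (S2).
\begin{itemize}
\item[(S1)] A set defined from bounded subanalytic sets by a first-order formula with bounded variables is subanalytic. If $P$ lies in the closure of a subanalytic set $B$, there is an analytic arc $\gamma$ with $\gamma(0)=P$ and $\gamma(\sigma)\in B$ for small $\sigma>0$.
\item[(S2)] A compact subanalytic set has finitely many components, and any two points of a component are joined in it by a rectifiable arc. If $P_n\to P$, the arcs from $P_n$ to $P$ can be chosen with lengths tending to zero.
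\end{itemize}
Put
\[
\cP=\{(\xi,\tau)\in K\times[\tau_*,2\tau_*]:\ \varphi_\sigma(\xi)\in K\text{ for }0\le\sigma\le\tau,\ \ \varphi_\tau(\xi)=\xi\}.
\]
This set is compact. It is subanalytic by (S1): the flow is analytic near $[0,\sigma_0]\times K$ for some $\sigma_0>0$, and $\varphi_\tau$ is a fixed iterate of $\varphi_{\tau/n}$. We give $\cA$ the Hausdorff distance. Sending $(\xi,\tau)$ to the orbit of $\xi$ maps $\cP$ continuously onto $\cA$, so $\cA$ is compact. The invariant probability measure of an orbit $a$ is $\mu_a=\tau^{-1}\int_0^\tau\delta_{\varphi_\sigma(\xi)}\ud\sigma$. The map $a\mapsto\mu_a$ is weakly continuous and injective, hence a homeomorphism onto its image.

\begin{lem}\label{lem:wind}
Let $(\xi,\tau):[\alpha,\beta]\to\cP$ be Lipschitz, and put
\[
Z(s,\theta)=\varphi_{\theta\tau(s)}(\xi(s)),\qquad
\theta_\eps(s)=\Big\lceil\frac1\eps\int_\alpha^\beta\frac1\tau\Big\rceil\frac{\int_\alpha^s1/\tau}{\int_\alpha^\beta1/\tau},\qquad \bar\x_\eps(s)=Z(s,\theta_\eps(s)).
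\]
Then $\bar\x_\eps$ joins $\xi(\alpha)$ to $\xi(\beta)$ in $K$, and
\[
Q\bar\x_\eps=Q\xi,\qquad \dot{\bar\x}_\eps=\eps^{-1}b(\bar\x_\eps)+O(1).
\]
The $O(1)$ term depends only on the Lipschitz constant and on a lower bound for $\beta-\alpha$.
\end{lem}
\begin{proof}
The function $Z$ is $1$-periodic in $\theta$, and Lipschitz in $s$ by Gronwall's lemma. Also $\partial_\theta Z=\tau b(Z)$, $\tau\dot\theta_\eps=\eps^{-1}+O(1)$, and $\theta_\eps(\beta)$ is an integer.
\end{proof}

\begin{lem}\label{lem:finite}
Each fiber contains finitely many closed orbits.
\end{lem}
\begin{proof}
Take a Lipschitz arc in $\cP_q=\{(\xi,\tau)\in\cP:Q\xi=q\}$. The path $z(\sigma)=\bar\x_\eps(\eps\sigma)$ of Lemma \ref{lem:wind} has duration $O(1/\eps)$ and satisfies $\dot z=b(z)+O(\eps)$. Its fast action is $O(\eps)$ by \eqref{eq:growth}. So $D$ vanishes, in both directions, between the ends of the arc. By \textsf{(NC)} and (S2), each of the finitely many components of $\cP_q$ corresponds to a single orbit.
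\end{proof}

The next lemma says that, even at a degenerate bifurcation, nearby closed orbits can be connected while the slow variable moves almost along a straight line.

\begin{lem}\label{lem:star}
Let $a\in\cA$ and $\eta>0$. Every $a'\in\cA$ close enough to $a$ is joined to $a$ by a rectifiable arc $(\xi,\tau)$ in $\cP$, whose orbits stay within $\eta$ of $a$, such that $Q\xi$ has length at most $(1+3\eta)|Qa'-Qa|$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:finite} we may assume that the closed $\eta$-balls of $\cA$ around the closed orbits of $K_{Qa}$ are disjoint. Put $\pi(\xi,\tau)=Q\xi-Qa$ and $r=|\pi|$. The \emph{$\pi$-length} of an arc is the length of its image under $\pi$. Call $P\in\cP$ \emph{steep} if it is a limit of points $P'\in\cP$ with
\[
(1+\eta)\big(r(P)-r(P')\big)>|\pi(P)-\pi(P')|.
\]
The set of steep points is subanalytic.

Along an analytic arc $\gamma$ in $\cP$ on which $\pi$ is not constant, we have $\pi(\gamma(\sigma))-\pi(\gamma(0))=\sigma^k(e+O(\sigma))$ with $e\ne0$. This has two consequences. First, if $r(\gamma(0))=0$, then $(r\circ\gamma)'/|(\pi\circ\gamma)'|\to1$ as $\sigma\downarrow0$, so $\gamma(\sigma)$ is steep for small $\sigma>0$. By (S1) and compactness, there is therefore $\rho>0$ such that all points with $0<r\le\rho$ are steep. Second, the $\pi$-length of $\gamma|_{[0,\sigma]}$ is asymptotic to $|\pi(\gamma(\sigma))-\pi(\gamma(0))|$. By (S1), each steep point $P$ is therefore the start of an arc in $\{r\le r(P)\}$ whose $\pi$-length is less than $1+2\eta$ times the decrease of $r$ between its ends.

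Decrease $\rho$ so that every orbit with $r\le\rho$ lies in one of the balls above. Let $a'$ lie in the ball around $a$, and let $P_0\in\{r\le\rho\}$ represent $a'$. If $r(P_0)=0$, then $a'=a$. Otherwise, let $\cP'$ be the component of $P_0$ in $\{r\le\rho\}$. All its orbits lie in the ball around $a$. Let $\lambda(P)$ be the infimum of the $\pi$-lengths of rectifiable arcs from $P_0$ to $P$ in $\cP'$. By (S2), $\lambda+(1+2\eta)r$ is continuous on $\cP'$. It cannot attain its minimum at a steep point. So it attains it at a point $P$ with $r(P)=0$, and $P$ represents $a$. Comparison with $P_0$ gives $\lambda(P)\le(1+2\eta)r(P_0)$.
\end{proof}

\section{Effective Hamiltonian, Lagrangian and jump cost}\label{sec3}

\subsection{Averaged Hamiltonian and Lagrangian}
For $a\in\cA$ and $p,\sv\in\Sigma$, define
\[
\sH(a,p)=\int H_\slow(x,p)\ud\mu_a(x),\qquad \sL(a,\sv)=\max_{p\in\Sigma}\{p\cdot\sv-\sH(a,p)\}.
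\]
Thus $\sH$ is the slow Hamiltonian with each intensity replaced by its time average over $a$. As in \eqref{eq:growth}, $\sL\ge0$ and $c\,\Phi(|\sv|)-C\le\sL(a,\sv)\le C(1+\Phi(|\sv|))$. By convexity,
\begin{equation}\label{eq:Lv}
|\sL(a,\sv)-\sL(a,\sv')|\le C|\sv-\sv'|\log(2+|\sv|+|\sv'|).
\end{equation}
So the maximizer $p=\nabla_\sv\sL(a,\sv)$ satisfies $\sH(a,p)\le p\cdot\sv\le C(1+\Phi(|\sv|))$. The averaged intensities are continuous on $\cA$ and bounded away from zero. Hence there is a modulus of continuity $\varpi$ such that
\begin{equation}\label{eq:La}
|\sL(a,\sv)-\sL(a',\sv)|\le\varpi(\eta)\big(1+\Phi(|\sv|)\big)\qquad\text{if $a'$ is within $\eta$ of $a$}.
\end{equation}

\subsection{The cost of a transition}
A transition may take an unbounded amount of fast time, during which the slow variables move. The following lemma shows that this does not lower its cost.

\begin{lem}\label{lem:transition}
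Let $z_n:[0,N_n]\to K$ be absolutely continuous, with $\dot z_n=v_n+w_n$ and $\int_0^{N_n}|v_n|\to0$. If $z_n(0)\to y$ and $z_n(N_n)\to y'$, then
\[
\liminf_{n\to\infty}\int_0^{N_n}L_\fast(z_n,w_n)\ud\sigma\ge D(y,y').
\]
In particular, $D$ is lower semicontinuous.
\end{lem}
\begin{proof}
We may assume that the integrals converge to a finite limit. Then $Qz_n\to q:=Qy$ uniformly. On intervals of bounded length, the $w_n$ are equi-integrable by \eqref{eq:growth}. After a translation in time, a subsequence of $z_n$ converges on such intervals to a fast path in $K_q$. Its fast action is at most the lower limit of the corresponding integrals, as one sees by passing to the limit in $L_\fast(z_n,w_n)\ge p\cdot w_n-H_\fast(z_n,p)$ for continuous $p(\sigma)$.

Let $a_1,\dots,a_m$ be the closed orbits in $K_q$, and let $W_1,\dots,W_m$ be their closed $\eta$-neighborhoods in $K$. We claim that the intervals on which $z_n$ avoids all $W_i$ have bounded lengths. If not, we find such intervals whose lengths tend to infinity and on which the integrals tend to zero. The limit is a forward orbit in $K_q$ at distance at least $\eta$ from all $a_i$. Its $\omega$-limit set contains a minimal set, and so a recurrent orbit. This contradicts \textsf{(CO)}.

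Now follow $z_n$ until it first meets some $W_i$, and skip to its last visit to that $W_i$. Follow it until it meets another $W_j$, and continue in this way up to time $N_n$. This keeps at most $m+1$ pieces, all of bounded duration. Along a subsequence they converge to fast paths in $K_q$. The first starts at $y$ and the last ends at $y'$. Each of the others ends in the set $W_i$ in which the next one starts, and so does the first. By \eqref{eq:Dlip}, each gap can be closed at cost $C\eta$. So $D(y,y')$ is at most the limit of the integrals plus $Cm\eta$. Let $\eta\to0$.
\end{proof}

\section{$\Gamma$-convergence of the action functional}\label{sec4}

\begin{defn}
An \emph{effective path} on $[0,t]$ is a triple $(y,a,x)$, where $y,x\in K$, the map $a:[0,t]\to\cA$ has one-sided limits everywhere, and $q=Qa$ is absolutely continuous. Its action is
\[
\cL_\eff(y,a,x)=D(y,a(0+))+\int_0^t\sL(a,\dot q)\ud s+\sum_{0<s<t}D(a(s-),a(s+))+D(a(t-),x).
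\]
Paths $\x_n:[0,t_n]\to K$ with $t_n\to t$ \emph{converge} to $(y,a,x)$ if $\x_n(0)\to y$, $\x_n(t_n)\to x$, and $\delta_{\x_n(s)}\ud s\to\mu_{a(s)}\ud s$ weakly as measures in $(s,x)$.
\end{defn}

\begin{thm}\label{thm:gamma}
The functionals $\cL_\eps$ are equicoercive and $\Gamma$-converge to $\cL_\eff$ for this notion of convergence.
\end{thm}

The precise assertions are the next two propositions.

\begin{prop}[Compactness and liminf estimate]\label{prop:liminf}
Let $\eps_n\to0$, $t_n\to t>0$, and let $\x_n:[0,t_n]\to K$ satisfy $\cL_{\eps_n}(\x_n)\le C$. Then a subsequence converges to an effective path $(y,a,x)$, and along it $\liminf\cL_{\eps_n}(\x_n)\ge\cL_\eff(y,a,x)$.
\end{prop}
\begin{proof}
\textbf{Step 1: Extraction.}
Split $\dot\x_n=v_n+w_n$ as in \eqref{eq:split}. Let $\nu_n$ be the measure on $[0,t_n]$ with density $\eps_n^{-1}L_\fast(\x_n,\eps_nw_n)$. By \eqref{eq:growth},
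\begin{equation}\label{eq:apriori}
\int\Phi(|v_n|)\ud s\le C,\qquad\int\Phi(|\eps_nw_n-b(\x_n)|)\ud s\le C\eps_n .
\end{equation}
Extend $\x_n$ by a constant beyond $t_n$. The $v_n$ are equi-integrable and $Q\dot\x_n=Qv_n$. Along a subsequence, therefore, $Q\x_n\to q$ uniformly and $Qv_n\rightharpoonup\dot q$ in $L^1$. We may also assume that $\x_n(0)\to y$, $\x_n(t_n)\to x$, $\nu_n\rightharpoonup\nu$ and $\delta_{\x_n(s)}\ud s\rightharpoonup m_s\ud s$, with probability measures $m_s$ on $K_{q(s)}$.

Let $s_n\le s_n'$ be times in $[0,t_n]$ with $s_n'-s_n\to0$. Lemma \ref{lem:transition}, applied to $z_n(\sigma)=\x_n(s_n+\eps_n\sigma)$, shows that along any subsequence
\begin{equation}\label{eq:jump}
\x_n(s_n)\to z,\quad \x_n(s_n')\to z'\qquad\Longrightarrow\qquad\liminf\nu_n([s_n,s_n'])\ge D(z,z').
\end{equation}

\textbf{Step 2: The measures $m_s$ are invariant.}
For $\phi\in C^1(\R^I)$ and $\psi\in C_c^1(0,t)$,
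\[
-\eps_n\int\dot\psi\,\phi(\x_n)\ud s=\int\psi\,\nabla\phi(\x_n)\cdot(\eps_nv_n+\eps_nw_n)\ud s .
\]
By \eqref{eq:apriori}, $\eps_nv_n+\eps_nw_n-b(\x_n)\to0$ in $L^1$. Hence, for a.e.\ $s$, we have $\int\nabla\phi\cdot b\ud m_s=0$ for all $\phi$. Cut off $b$ outside a neighborhood of $K$, and apply this identity to the composition of $\phi$ with the resulting flow. This shows that $m_s$ is invariant. By Poincar\'e recurrence, \textsf{(CO)} and Lemma \ref{lem:finite}, $m_s$ is a convex combination of the measures $\mu_a$ with $a\subset K_{q(s)}$.

\textbf{Step 3: One-sided limits.}
Fix $s_*\in[0,t)$, and let $a_1,\dots,a_m$ be the closed orbits in $K_{q(s_*)}$. By \textsf{(NC)} there is $c_*>0$ with $D(a_i,a_j)+D(a_j,a_i)\ge2c_*$ for $i\ne j$. Let $W_i$ be the open $\eta$-neighborhood of $a_i$. For small $\eta$ the closures of the $W_i$ are disjoint, and the following holds:
\begin{quote}
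if $n\ge1/\eta$ and $\x_n$ visits $W_i,W_j,W_i$ in this order, with $i\ne j$, during an interval $J\subset[s_*,s_*+\eta]$, then $\nu_n(J)\ge c_*$.
\end{quote}
Indeed, counterexamples with $\eta\to0$ would contradict \eqref{eq:jump}. Choose $\delta<\eta$ such that $\nu((s_*,s_*+\delta])<c_*$, and such that for $s\in[s_*,s_*+\delta]$ each closed orbit in $K_{q(s)}$ lies in some $W_i$. The latter is possible because $\cA$ is compact.

The sets $T_i=\{s\in(s_*,s_*+\delta):m_s(W_i)>0\}$ cover $(s_*,s_*+\delta)$ up to a null set. One of them, say $T_i$, meets every right neighborhood of $s_*$ in positive measure. Let $s_3$ be a density point of $T_i$. Suppose that some $T_j$ with $j\ne i$ has a density point $s_2<s_3$, and choose a density point $s_1<s_2$ of $T_i$. For large $n$, the path $\x_n$ visits $W_i,W_j,W_i$ at times near $s_1,s_2,s_3$. These times lie in a fixed compact interval $J\subset(s_*,s_*+\delta)$. Hence $\nu(J)\ge c_*$, a contradiction.

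So $m_s$ is carried by closed orbits in $W_i$ for a.e.\ $s\in(s_*,s_3)$. These orbits tend to $a_i$ as $s\downarrow s_*$, again by compactness of $\cA$. Thus $m_s$ has the essential right limit $\mu_{a_i}$ at $s_*$. Left limits are obtained in the same way. A function with essential one-sided limits everywhere agrees a.e.\ with its essential right limit, and the latter function has the same one-sided limits. Therefore $m_s=\mu_{a(s)}$ a.e., for an effective path $(y,a,x)$ with $Qa=q$.

\textbf{Step 4: The jump terms.}
Let $0<s<t$. By weak convergence there are times $s_n<s<s_n'$, tending to $s$, at which $\x_n$ approaches $a(s-)$ and $a(s+)$ respectively. By \eqref{eq:jump}, $\nu(\{s\})\ge D(a(s-),a(s+))$. Taking $s_n=0$ or $s_n'=t_n$ gives $\nu(\{0\})\ge D(y,a(0+))$ and $\nu(\{t\})\ge D(a(t-),x)$. So $\lim\nu_n([0,t_n])$ is at least the sum of the $D$-terms in $\cL_\eff$.

\textbf{Step 5: The integral term.}
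For $p\in C_c((0,t);\Sigma)$ and large $n$,
\[
\int L_\slow(\x_n,v_n)\ud s\ge\int\big(p\cdot Qv_n-H_\slow(\x_n,p)\big)\ud s\longrightarrow\int\big(p\cdot\dot q-\sH(a,p)\big)\ud s .
\]
Approximate $\mathbf 1_{\{|\dot q|\le M\}}\nabla_\sv\sL(a,\dot q)$ boundedly and a.e.\ by such functions $p$, and let $M\to\infty$. The right-hand side tends to $\int\sL(a,\dot q)$. Adding Step 4 finishes the proof.
\end{proof}

\begin{prop}[Recovery sequence]\label{prop:limsup}
Let $(y,a,x)$ be an effective path on $[0,t]$ with finite action. There are paths $\x_\eps:[0,t]\to K$ from $y$ to $x$ that converge to $(y,a,x)$ and satisfy $\limsup\cL_\eps(\x_\eps)\le\cL_\eff(y,a,x)$.
\end{prop}
\begin{proof}
By a diagonal argument, it is enough to achieve both properties up to an arbitrarily small error.

\textbf{Step 1: Reduction to finitely many Lipschitz arcs.}
Fix $\eta\in(0,1)$. For each $s$ choose $\rho(s)>0$ with the following property. On $(s,s+\rho(s))$, the values and one-sided limits of $a$ are so close to $a(s+)$ that Lemma \ref{lem:star} applies to them, and likewise on $(s-\rho(s),s)$ with $a(s-)$. By compactness (Cousin's lemma), $[0,t]$ has a finite partition into intervals $[\alpha,\beta]$ with $\beta-\alpha<\rho(\alpha)$ or $\beta-\alpha<\rho(\beta)$.

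Consider an interval of the first kind; the second kind is symmetric. Put $a_*=a(\alpha+)$ and $\bar\sv=(q(\beta)-q(\alpha))/(\beta-\alpha)$. Join $a_*$ to $a(\beta-)$ by the arc $(\xi,\tau)$ of Lemma \ref{lem:star}, which we take constant if $\bar\sv=0$. Parametrize it on $[\alpha,\beta]$ with constant speed for the length element $|\mathrm d(Q\xi)|+\lambda|\mathrm d(\xi,\tau)|$, where $\lambda>0$ is small. Then $(\xi,\tau)$ is Lipschitz, and $\tilde\sv=Q\dot\xi$ has mean $\bar\sv$ and satisfies $|\tilde\sv|\le(1+4\eta)|\bar\sv|$. So the mean of $|\tilde\sv-\bar\sv|^2$ is at most $C\eta|\bar\sv|^2$.

Let $\tilde a(s)$ be the orbit of $\xi(s)$. By \eqref{eq:Lv} and \eqref{eq:La}, and then by Jensen's inequality and \eqref{eq:La},
\begin{align*}
\int_\alpha^\beta\sL(\tilde a,\tilde\sv)\ud s&\le(\beta-\alpha)\Big[\sL(a_*,\bar\sv)+C\big(\sqrt\eta+\varpi(\eta)\big)\big(1+\Phi(|\bar\sv|)\big)\Big]\\
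&\le\int_\alpha^\beta\sL(a,\dot q)\ud s+C\big(\sqrt\eta+\varpi(\eta)\big)\int_\alpha^\beta\big(1+\Phi(|\dot q|)\big)\ud s .
\end{align*}
Here $C$ does not depend on the interval, and $\Phi(|\dot q|)$ is integrable. The new path $\tilde a$ stays within $2\eta$ of $a$. It can jump only at partition points, where it has the same one-sided limits as $a$. Summing over the intervals and letting $\eta\to0$, we see that we may assume that $a$ consists of finitely many Lipschitz arcs in $\cP$.

\textbf{Step 2: One arc.}
We use the notation of Lemma \ref{lem:wind}. Put
\[
p(s)=\nabla_\sv\sL(a(s),\dot q(s)),\qquad g_0(s,\theta)=Q\nabla_pH_\slow(Z(s,\theta),p(s))-\dot q(s).
\]
The function $g_0$ is bounded and has mean zero in $\theta$. By Legendre duality,
\[
\int_0^1\ell(Z,\dot q+g_0)\ud\theta=\int_0^1\big(p\cdot(\dot q+g_0)-H_\slow(Z,p)\big)\ud\theta=\sL(a,\dot q).
\]
Fix $\delta>0$. Cutting off and mollifying $g_0$, we obtain a smooth $\Sigma$-valued function $g$ that is $1$-periodic with mean zero in $\theta$, vanishes for $s$ near $\alpha$ and $\beta$, and satisfies
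\[
\int_\alpha^\beta\!\!\int_0^1\ell(Z,\dot q+g)\ud\theta\ud s\le\int_\alpha^\beta\sL(a,\dot q)\ud s+\delta .
\]
The corrector $\chi(s,\theta)=\tau(s)\int_0^\theta g(s,\theta')\ud\theta'$ is Lipschitz and periodic in $\theta$. Choose a cutoff $\zeta\in C_c^\infty((\alpha,\beta);[0,1])$ with $\zeta\chi=\chi$. Choose $M$ so large that $x^\circ+\chi/M\in K$. For small $\eps$, convexity shows that
\[
\x_\eps(s)=\big(1-\eps M\zeta(s)\big)\bar\x_\eps(s)+\eps M\zeta(s)\Big(x^\circ+\frac{\chi(s,\theta_\eps(s))}{M}\Big)
\]
lies in $K$. This path joins $\xi(\alpha)$ to $\xi(\beta)$, and Lemma \ref{lem:wind} gives
\begin{equation}\label{eq:rec}
\x_\eps=\bar\x_\eps+O(\eps),\qquad\dot\x_\eps=\eps^{-1}b(\x_\eps)+O(1),\qquad Q\dot\x_\eps=\dot q+g(s,\theta_\eps)+O(\eps).
\end{equation}
If $G(s,\theta)$ is bounded, measurable in $s$, and continuous and $1$-periodic in $\theta$, then $\int G(s,\theta_\eps(s))\ud s\to\int\!\int_0^1G\ud\theta\ud s$ by the Riemann--Lebesgue lemma. With \eqref{eq:upper} and \eqref{eq:rec}, this yields $\limsup\cL_\eps(\x_\eps)\le\int_\alpha^\beta\sL(a,\dot q)+\delta$. It also yields $\delta_{\x_\eps(s)}\ud s\rightharpoonup\mu_{a(s)}\ud s$.

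\textbf{Step 3: Gluing.}
Join $y$ to the first arc, each arc to the next, and the last arc to $x$, by fixed fast paths whose fast actions are within $\delta$ of the corresponding $D$-terms. Run these paths at speed $1/\eps$ and use \eqref{eq:fastpath}. They take total time $O(\eps)$, which we recover by running the paths of Step 2 faster by a factor $1+O(\eps)$. This changes $\dot\x_\eps$ by $O(1)$ and $Q\dot\x_\eps$ by $O(\eps)$, so the conclusions of Step 2 are unaffected. Finally, let $\delta\to0$.
\end{proof}

\section{Convergence of the solutions and identification of the limiting HJE}\label{sec5}

\subsection{Consequences of the $\Gamma$-convergence}
\begin{proof}[Proof of the Main Theorem, parts (i) and (ii)]
Let $u(x,t)$ denote the infimum of $u_0(y)+\cL_\eff(y,a,x)$ over all effective paths on $[0,t]$ that end at $x$. Proposition \ref{prop:limsup} gives $\limsup u^\eps(x,t)\le u(x,t)$. Proposition \ref{prop:liminf}, applied to almost minimizers in \eqref{eq:ueps}, gives
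\begin{equation}\label{eq:lower}
\liminf u^{\eps_n}(x_n,t_n)\ge u(x,t)\qquad\text{whenever }\eps_n\to0\text{ and }(x_n,t_n)\to(x,t).
\end{equation}
So $u^\eps\to u$ pointwise, and the infimum is attained when it is finite. By \eqref{eq:lower} and a diagonal argument, $u$ is lower semicontinuous.

For $\xi\in\bar a$, the value $u(\xi,t)$ is the right-hand side of \eqref{eq:U}. It is finite, as the constant path shows. Removing the last jump of an optimal path gives ``$\ge$'' in the formula for $u$ in \eqref{eq:limit}, and the triangle inequality gives ``$\le$''. This proves (i). Running an optimal path at a slightly different speed and using \eqref{eq:Lv}, we also get
\begin{equation}\label{eq:time}
\limsup_{t'\to t}U(a,t')\le U(a,t).
\end{equation}

For (ii), let $\eps_n\to0$ and $(x_n,t_n)\to(x,t)\in K^\circ\times(0,\infty)$, with $u(x_n,t_n)\to u(x,t)<\infty$. By \eqref{eq:lower}, it suffices to show that $\limsup u^{\eps_n}(x_n,t_n)\le u(x,t)$. Write $u(x_n,t_n)=U(a_n,t_n)+D(a_n,x_n)$, and represent $a_n$ by $(\xi_n,\tau_n)\in\cP$. Along a subsequence these points converge to some $(\xi,\tau)$, with orbit $a$. Lower semicontinuity gives $U(a,t)+D(a,x)\le u(x,t)$.

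Fix a small $\delta>0$ and a fast path $z$ from $\xi$ to $x$ with fast action at most $D(a,x)+\delta$. With $\lambda_n=|x_n-x|^{1/2}$, put
\[
z_n=(1-\lambda_n)z+\lambda_n\big(x+(x_n-x)/\lambda_n\big),
\]
or $z_n=z$ if $x_n=x$. Since $x\in K^\circ$, this is a fast path for large $n$. It ends at $x_n$, its starting point tends to $\xi$, and its fast action tends to that of $z$ by dominated convergence.

We reach $x_n$ at time $t_n$ in three stages. First we reach $\xi$ at time $t-\delta$, at cost $U(a,t-\delta)+o(1)$ by (i). Next, by (S2), we join $(\xi,\tau)$ to $(\xi_n,\tau_n)$ by a $1$-Lipschitz arc in $\cP$ during a time $\delta+o(1)$. Following it as in Lemma \ref{lem:wind} costs at most $C\delta+o(1)$, by \eqref{eq:upper}. Last, at speed $1/\eps_n$, we run the segment from $\xi_n$ to $z_n(0)$ and then $z_n$. Thus
\[
\limsup u^{\eps_n}(x_n,t_n)\le U(a,t-\delta)+D(a,x)+C\delta .
\]
Let $\delta\to0$ and use \eqref{eq:time}.
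\end{proof}

\subsection{The effective HJE}
Call $a\in\cA$ \emph{regular} if $Q$ maps a neighborhood of $a$ in $\cA$ homeomorphically onto an open subset of $\Sigma$. The next proposition is part (iii) of the Main Theorem. A minimum over the empty set is $+\infty$.

\begin{prop}\label{prop:HJE}
We have $U\le\mathcal JU$, and $U(a,t)\to U_0(a)$ as $t\downarrow0$. Let $\phi\in C^1(\Sigma\times\R)$, and put $\tilde U(a,t)=U(a,t)-\phi(Qa,t)$ for $t>0$.
\begin{enumerate}[\rm(a)]
\item If $\bar a$ is regular, then $U$ is continuous at $(\bar a,t)$. If moreover $\tilde U$ has a local maximum there, then $\partial_t\phi+\sH(\bar a,\nabla\phi)\le0$ at $(Q\bar a,t)$.
\item If $\tilde U$ has a local minimum at any point $(\bar a,t)$ with $U(\bar a,t)<\mathcal JU(\bar a,t)$, then $\partial_t\phi+\sH(\bar a,\nabla\phi)\ge0$ at $(Q\bar a,t)$.
\end{enumerate}
\end{prop}
\begin{proof}
The first inequality follows from the triangle inequality. The constant path gives $U(a,t)\le U_0(a)+Ct$. Conversely, let $t_n\downarrow0$. By (i), there are $\eps_n\to0$ and paths on $[0,t_n]$ that end on $a$ and have total cost at most $U(a,t_n)+1/n$. Their slow velocities satisfy $\int_0^{t_n}|v_n|\to0$. Lemma \ref{lem:transition} then gives $\liminf U(a,t_n)\ge U_0(a)$.

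(a) Near $\bar a$, straight lines in $\Sigma$ lift to continuous paths in $\cA$. Appending such a path to an optimal one gives $U(a',t')\le U(\bar a,t-\delta)+C\delta$ for small $\delta$ and for $(a',t')$ close enough to $(\bar a,t)$. With \eqref{eq:time} and lower semicontinuity, this proves continuity. Now let $a(s)$ be the lift of $Q\bar a+(s-t)\sv$. Then $U(\bar a,t)\le U(a(s),s)+\int_s^t\sL(a,\sv)$ for $s<t$. At a local maximum this gives $\partial_t\phi+\nabla\phi\cdot\sv\le\sL(\bar a,\sv)$. Take the supremum over $\sv$.

(b) Let $a(\cdot)$ be optimal in \eqref{eq:U}. Since $U(\bar a,t)\ge U(a(t-),t)+D(a(t-),\bar a)$, the strict inequality forces $a(t-)=\bar a$. For $s$ close to $t$,
\[
\phi(q(t),t)-\phi(q(s),s)\ge U(\bar a,t)-U(a(s-),s)\ge\int_s^t\sL(a,\dot q).
\]
By Young's inequality, $\int_s^t(\partial_t\phi+\sH(a,\nabla\phi))\ge0$ along the path. Divide by $t-s$ and let $s\uparrow t$.
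\end{proof}

\begin{rem}
The proof of the Main Theorem uses only that the intensities are positive and analytic near $K$. It therefore also covers Michaelis--Menten and Hill kinetics.
\end{rem}

\section{Two classes of networks for which the hypotheses are automatic}\label{sec6}

\subsection{Complex-balanced fast reactions}
The fast network is \emph{complex balanced} if, at some positive state, the total fast flux into each complex $\gamma_r^\pm$ equals the total fast flux out of it. This is weaker than (FDB). By Horn and Jackson \cite{HJ72}, each set $(x+\Gamma_\fast)\cap\R_+^I$ then contains exactly one equilibrium $\sR(Qx)$. This equilibrium is complex balanced and depends smoothly on $Qx$. Moreover, the relative entropy
\[
V(x)=\sum_i\Big(x_i\log\frac{x_i}{\sR_i(Qx)}-x_i+\sR_i(Qx)\Big)
\]
decreases strictly along nonconstant fast orbits. Let $\cM=\{x\in K:x=\sR(Qx)\}$ be the slow manifold.

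\begin{cor}\label{cor:cb}
Let the fast network be complex balanced, and let $u_0^\eps\to u_0\in C(K)$ uniformly.
\begin{enumerate}[\rm(a)]
\item If $K$ is convex and subanalytic, the Main Theorem applies with $\cA=\cM$, and there are no jumps. The convergence is locally uniform on $(\cM\cap K^\circ)\times(0,\infty)$. If $\sR(Qx)\notin K$, then $u(x,t)=\infty$. Otherwise
\[
u(x,t)=U(\sR(Qx),t)+D(\sR(Qx),x)\quad\text{and}\quad D(\sR(Qx),x)\ge V(x).
\]
\item If in addition each fiber is a sublevel set of $V$ in $(x+\Gamma_\fast)\cap\R^I_+$, then
\[
u(x,t)=U(\sR(Qx),t)+V(x),\qquad U_0(\sR(q))=\min_{K_q}u_0 .
\]
\item For an arbitrary domain $\Omega$, if $u_0$ is a function of $Qx$, then for $x\in\cM$ and $t>0$,
\[
\lim_{\eps\to0}u^\eps(x,t)=\min\Big\{u_0(\x(0))+\int_0^t\ell(\x,Q\dot\x)\ud s:\ \x\in\mathrm{AC}([0,t];\cM),\ \x(t)=x\Big\}.
\]
\end{enumerate}
\end{cor}
\begin{proof}
(a) Strict decrease of $V$ gives \textsf{(CO)}. Condition \textsf{(NC)} holds because each fiber contains at most one closed orbit. Points of $\cM\cap K^\circ$ are regular, so $u$ is continuous on $(\cM\cap K^\circ)\times(0,\infty)$. Fix a fiber, and write $\sR$ for its equilibrium and $p(x)=\log(x/\sR)$. Complex balance gives the well-known identity (see \cite{GL22})
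\[
H_\fast(x,p(x))=\sum_{\alpha\to\beta}k_{\alpha\to\beta}\,\sR^\alpha\big((x/\sR)^\beta-(x/\sR)^\alpha\big)=0,
\]
where the sum is over directed fast reactions. Hence $L_\fast(z,\dot z)\ge p(z)\cdot\dot z=\frac{\mathrm d}{\mathrm d\sigma}V(z)$ along fast paths, and $D(\sR,x)\ge V(x)$.

(b) The fast orbit of $x$ stays in $K$ and tends to $\sR$, so $D(x,\sR)=0$. Equality holds in the last estimate of (a) when $\dot z=\nabla_pH_\fast(z,p(z))$. The negative of this vector field is the mass-action field of the reactions $\beta\to\alpha$ with constants $k_{\alpha\to\beta}\sR^{\alpha-\beta}$, which are complex balanced at $\sR$. Its orbit from $x$ therefore stays in $K$ and tends to $\sR$. Reversing this orbit and using \eqref{eq:Dlip} gives $D(\sR,x)\le V(x)$.

(c) Steps 1, 2 and 5 of Proposition \ref{prop:liminf}, without \eqref{eq:jump}, use only the compactness of $K$. Here they give $m_s=\delta_{\sR(q(s))}$, and hence the lower bound. For the upper bound, use a competitor $\x$ of finite cost itself. Let $v$ be optimal for $\ell(\x,Q\dot\x)$, and put $w=\dot\x-v$. Then $|w|\le C|v|$, so $\Phi(|w|)$ is integrable. By dominated convergence, $\int\eps^{-1}L_\fast(\x,\eps w)\le C\int|w|\log(1+\eps|w|)\to0$.
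\end{proof}

\begin{rem}
Part (c) is the variational formula of \cite{GS24}, under a weaker hypothesis. Parts (a) and (b) answer the question in \cite[Remark 6.2]{GS24}. They also show that well-prepared data do not prevent an initial layer. For $u_0=0$ and $x\notin\cM$, we have $u(x,t)\ge V(x)>0$ for all $t>0$. So the $\eps$-uniform bound on $\partial_tu^\eps$ stated in \cite[Proposition 5.4]{GS24} cannot hold away from $\cM$. The barrier $u_0^\eps+Ct$ used there is in general not a supersolution on $\partial\Omega$. We have not used that bound.
\end{rem}

\subsection{One fast degree of freedom}
\begin{cor}
If $\dim\Gamma_\fast=1$, then \textsf{(CO)} and \textsf{(NC)} hold for all rate constants. So the Main Theorem holds on every convex subanalytic $K$.
\end{cor}
\begin{proof}
On a line, recurrent points are equilibria. Let $a\ne a'$ be equilibria in one fiber. The line through them leaves $\R_+^I$ in at least one direction, say $-\gamma$. Orient the fast reactions so that each $\gamma_r$ is a positive multiple of $\gamma$. At the exit point, only coordinates with $\gamma_i>0$ vanish. So near this point $\Psi_r^+/\Psi_r^-=(k_r^+/k_r^-)x^{-\gamma_r}>1$ for all fast $r$, and the polynomial $b$ is not identically zero on the line. Hence $b\ne0$ on some compact segment between $a$ and $a'$. On this segment $H_\fast(\cdot,p)\le0$ for a small vector $p\ne0$ pointing against $b$, and so $L_\fast(\cdot,w)\ge p\cdot w$. Crossing the segment against the flow therefore costs at least $|p|$ times its length.
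\end{proof}

If $\dim\Gamma_\fast=2$, every recurrent orbit is closed by the Poincar\'e--Bendixson theorem. Only \textsf{(NC)} and the bound on the periods then have to be checked.

\section{Counterexamples}\label{sec7}

Both examples use a fast vector field with a common polynomial factor, a device from \cite{BCY20}. For a set $N$ of species, put
\[
h(x)=\sum_{j\in N}\Big(x_j+\frac1{x_j}-\frac52\Big),\qquad\Pi(x)=\prod_{j\in N}x_j,\qquad k=\frac52|N|+2 .
\]
For $i\in N$,
\[
\Pi h\,(1-x_i)=\sum_{j\ne i}\Pi\Big(x_j+\frac1{x_j}\Big)(1-x_i)+\frac{\Pi}{x_i}\Big[(1-kx_i)+x_i(1-x_i)+x_i^2(k-x_i)\Big].
\]
The right-hand side is a sum of terms $x^\alpha(k^+-k^-x_i)$ with $k^\pm>0$. Each term is the drift of a reaction $\alpha\rightleftharpoons\alpha+e_i$. So $b_i=\Pi h\,(1-x_i)$ is realized by an admissible network that changes only $x_i$. The function $h$ is strictly convex in $(x_j)_{j\in N}$ and vanishes at $\mathbf 2=(2,\dots,2)$.

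\begin{proof}[Proof of Theorem \ref{thm:counter}(a)]
We arrange that the equilibria in $K$ form a curve whose roughness depends on the scale.

\textbf{Step 1: The curve.}
Let $\vartheta=1/8$ on the intervals $[j!,(j+1)!)$ with $j$ even, and $\vartheta=1/2$ elsewhere. For $0<\kappa\le1$ put $\omega(\kappa)=\exp(-\int_0^{\log(1/\kappa)}\vartheta)$. For large $j$,
\begin{align}
\omega(\kappa)&\le\kappa^{2/5}&&\text{if $j$ is odd and }\kappa=e^{-(j+1)!},\label{eq:good}\\
\omega(\kappa)&\ge\kappa^{1/6}&&\text{if $j$ is even, }\eps=e^{-(j+1)!/2}\text{ and }\eps^2\le\kappa\le\eps^{1/5}.\label{eq:bad}
\end{align}
The function $\omega^2$ is increasing, $\omega^2(\kappa)/\kappa$ is nonincreasing, and $\omega^2(\kappa/16)\le\omega^2(\kappa)/2$. So $\omega^2(|q-q'|)$ is a doubling metric on $[2,3]$. Assouad's theorem \cite{Ass83} states that a doubling metric space, with the square root of its metric, has a bi-Lipschitz embedding into some $\R^d$. So there is $y:[2,3]\to\R^d$ with $y(2)=0$ and $|y(q)-y(q')|\asymp\omega(|q-q'|)$.

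Take species $N=\{0,\dots,d+1\}$ and write $q=x_0$. The fast field is $b_0=0$ and $b_i=\Pi h\,(1-x_i)$ for $i\ge1$. The only slow reaction is $\emptyset\rightleftharpoons X_0$, with drift $4-q$. For $q$ in a short interval $J=[2,2+\delta_0]$, put $f(q)=(q,\mathbf 2+y(q),z(q))$, where $z(q)$ is the solution of $h(f(q))=0$ near $2$. Since $\omega(\kappa)\ge\kappa$,
\[
|f(q)-f(q')|\asymp\omega(|q-q'|).
\]
Let $F=f(J)$. Let $B\subset\{h<0,\ x_0\in J\}$ be a closed ball near $\mathbf 2$. Let $K$ be the convex hull of $F\cup B$, and $\Omega$ its interior.

If $x=\sum\lambda_lx^l$ is a convex combination of points of $F\cup B$, uniform convexity gives $h(x)\le\sum\lambda_l(h(x^l)-c|x^l-x|^2)$. Hence
\begin{equation}\label{eq:wall}
h(x)\le-c\dist(x,F)^2\qquad(x\in K).
\end{equation}
So $f(q)$ is the only equilibrium in $K_q$, and $b_1>0$ on $K\setminus F$. This gives \textsf{(CO)} and \textsf{(NC)}. Fix $q_*$ in the interior of $J$, a small $t>0$, and $x\in\Omega$ near $f(q_*)$.

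\textbf{Step 2: Along one sequence the curve can be followed.}
Let $\kappa$ be as in \eqref{eq:good}, and put $\eps=\kappa\omega(\kappa)$. Let $f_\kappa$ be a piecewise linear interpolant of $f$ with mesh between $\kappa$ and $2\kappa$. It lies in $K$, with $|f_\kappa'|\le C\omega(\kappa)/\kappa$. Also $|h(f_\kappa)|\le C\omega(\kappa)^2$, because $h$ vanishes at the nodes. Let $q(s)$ solve $\dot q=4-q$ with $q(t)=x_0$; it stays in $J$ since $t$ is small. By \eqref{eq:growth} and \eqref{eq:split}, the path $f_\kappa(q(s))$ has action at most
\[
C\Big(\frac{\eps\,\omega(\kappa)^2}{\kappa^2}+\frac{\omega(\kappa)^4}{\eps}\Big)=2C\,\frac{\omega(\kappa)^3}{\kappa}\le2C\kappa^{1/5}.
\]
Append a fast segment to $x$, and drop an equal amount of time at the start. This gives
\begin{equation}\label{eq:small}
\liminf_{\eps\to0}u^\eps(x,t)\le C|x-f(x_0)| .
\end{equation}

\textbf{Step 3: Along another sequence the slow variable cannot move.}
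Let $\eps$ be as in \eqref{eq:bad}, and put $\kappa_0=\eps^{1/5}$. Let $\x$ be a path ending at $x$ with $\cL_\eps(\x)\le C$. Split $\dot\x=v+w$ and put $e=\eps w-b(\x)$. As in \eqref{eq:apriori}, $\int\Phi(|v|)\le C$ and $\int\Phi(|e|)\le C\eps$. On $K$ we have $\nabla(h^2)\cdot b\le-ch^2$. Since $h$ is bounded,
\[
\eps\frac{\mathrm d}{\mathrm ds}h(\x)^2\le-ch^2+C|h||e|+C\eps|v|\le-\frac c2h^2+C\Phi(|e|)+C\eps|v| .
\]
Therefore $\int h(\x)^2\le C\eps$. Put $r(z)=\max\{\dist(z,F),\eps^{1/4}\}$. By \eqref{eq:wall}, $r^2\le C(|h|+\sqrt\eps)$. Also $|\dot\x|\le|v|+\eps^{-1}(C|h|+|e|)$. It follows that
\begin{equation}\label{eq:length}
\int_0^tr(\x)^2|\dot\x|\ud s\le C+\frac C\eps\int_0^t\big(h^2+\eps+\Phi(|e|)\big)\ud s\le C .
\end{equation}
Let $G$ be the closed set of times with $\dist(\x(s),F)\le\kappa_0/4$. By \eqref{eq:wall}, its complement has measure at most $C\eps/\kappa_0^4\to0$. We claim that
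\begin{equation}\label{eq:claim}
\int_s^{s'}r(\x)^2|\dot\x|\ge c\sqrt{\kappa_0}\qquad\text{if }s<s'\text{ lie in }G\text{ and }|q(s')-q(s)|\ge\kappa_0 .
\end{equation}

To prove this, put $z_0=\x(s)$ and $r_l=r(z_l)$, and let $z_{l+1}$ be the first later point of the path at distance $r_l/2$ from $z_l$. This stops at some $z_n$, after which the path stays within $r_n/2$ of $z_n$ up to time $s'$. Put $z_{n+1}=\x(s')$. The function $r$ is $1$-Lipschitz, so each step with $l<n$ contributes at least $r_l^3/8$ to the integral. For the same reason $r_n\le\kappa_0/2$.

Let $f(p_l)$ be a point of $F$ nearest to $z_l$. Then $|p_{n+1}-p_0|\ge\kappa_0/2$ and $|f(p_{l+1})-f(p_l)|\le3r_l$. So $\omega(|p_{l+1}-p_l|)\le C_1r_l$ for some $C_1\ge1$. By \eqref{eq:bad}, this implies $|p_{l+1}-p_l|\le(C_1r_l)^6$ whenever $(C_1r_l)^6\le\kappa_0$. In particular $|p_{n+1}-p_n|\le\kappa_0/4$. Either $(C_1r_l)^6>\kappa_0$ for some $l<n$, or we may sum the bounds on $|p_{l+1}-p_l|$. In both cases $\sum_{l<n}r_l^6\ge c\kappa_0$. Hence $\sum_{l<n}r_l^3\ge c\sqrt{\kappa_0}$, which proves \eqref{eq:claim}.

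Now let $s_0=\min G$, and let $s_{l+1}$ be the first time in $G$ after $s_l$ with $|q(s_{l+1})-q(s_l)|\ge\kappa_0$. By \eqref{eq:length} and \eqref{eq:claim}, there are at most $C\kappa_0^{-1/2}$ such times. Between $s_l$ and the next of them (or $t$), the function $q$ differs from $q(s_l)$ by at most $\kappa_0$ plus its variation outside $G$ in that interval. So the oscillation of $q$ on $[0,t]$ is at most
\[
C\sqrt{\kappa_0}+2\int_{[0,t]\setminus G}|v|\ud s,
\]
which tends to zero by equi-integrability. With $p=\frac12\log(x_0/4)$ we obtain
\[
\cL_\eps(\x)\ge\int_0^t\Big(p\dot q-4(e^p-1)-q(e^{-p}-1)\Big)\ud s\longrightarrow t\,(2-\sqrt{x_0})^2 .
\]
Thus $\limsup u^\eps(x,t)\ge t(2-\sqrt{x_0})^2$. This exceeds the bound \eqref{eq:small} for all $x\in\Omega$ close enough to $f(q_*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}(b)]
Take two fast species with concentrations $y=(y_1,y_2)$, which form the set $N$, and the field $b_i=\Pi h\,(1-y_i)$. Take two slow species with concentrations $q=(q_1,q_2)$. Put
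\[
K=\{(q,y):\ y\in\R_+^2,\ \ h(y)+|q-\mathbf 2|^2\le0,\ \ y_1+y_2\ge3\}.
\]
This is a convex semialgebraic body in $\R^4_+$. Its equilibria form the arc $\{q=\mathbf 2,\ h(y)=0,\ y_1+y_2\ge3\}$. Elsewhere $y_1+y_2$ increases strictly, so there are no other recurrent points.

Let $Y(\theta)$ be a nonconstant smooth $1$-periodic curve on this arc, and let $\bar y$ be its mean. By strict convexity, $h(\bar y)<0$. For $i=1,2$, add two slow reactions that change $q_i$, with drifts $1-\frac12(1+\bar y_i)q_i$ and $y_i(3-q_i)$. At $q=\mathbf 2$ the total slow drift is $y-\bar y$, which does not vanish on the arc. Every path in $\cA$ has $\dot q=0$. So the right-hand side of \eqref{eq:limit} is at least $ct$.

On the other hand, put $\rho=t/\lceil\eps^{-1/3}\rceil$ and
\[
q(s)=\mathbf 2+\rho\int_0^{s/\rho}(Y-\bar y)\ud\theta,\qquad y(s)=(1-M\rho^2)\,Y(s/\rho)+M\rho^2\bar y .
\]
We have $|q-\mathbf 2|\le C\rho$ and $h(y)\le M\rho^2h(\bar y)$. So this path lies in $K$ if $M$ is large and $\eps$ is small. Its slow velocity differs from the slow drift by $O(\rho)$. Moreover $|\dot y|\le C/\rho$ and $|b|\le C\rho^2$. Its action is therefore
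\[
O\big(\rho^2+\eps\rho^{-2}+\rho^4/\eps\big)=O(\eps^{1/3}).
\]
It ends in the fiber of $x=(\mathbf 2,Y(0))$, within $O(\rho^2)$ of $x$. Appending a fast segment as before, we get $u^\eps(x,t)\to0$.
\end{proof}

\end{document}
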